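\documentclass[a4paper,11pt]{amsart}

\usepackage[top=30truemm,bottom=25truemm,left=35truemm,right=35truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title[The second equality in precise inversion of adjunction]
{The second equality in precise inversion of adjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14E30; Secondary 14B05}
\keywords{minimal log discrepancy, inversion of adjunction, log center}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\mld}{\operatorname{mld}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
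\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}

\begin{document}

\begin{abstract}
The precise inversion of adjunction conjecture, in its original form, predicts two equalities. The first is known to fail in general. We prove that the second, which concerns divisors whose centers are not contained in the reduced boundary, holds for all log pairs in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

All varieties in this paper are defined over a fixed algebraically closed field $k$ with $\operatorname{char} k = 0$.

Let $(X, S+B)$ be a log pair, where $S$ is a reduced divisor having no common component with $B$.
Inversion of adjunction aims to recover the singularities of this pair near $S$ from information on $S$.
To do so, one has to control the divisors over $X$ whose centers lie in $S$, and also those whose centers only meet $S$.
Accordingly, a nonempty closed subset $W \subset S$ has two invariants
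\begin{align*}
\mld_W(X, S+B) &:= \inf \{\, a_E(X, S+B) \mid c_X(E) \subset W \,\}, \\
\mld'_W(X, S+B) &:= \inf \{\, a_E(X, S+B) \mid \emptyset \neq c_X(E) \cap S \subset W \,\}.
\end{align*}
Here $E$ runs over the exceptional prime divisors over $X$, $a_E$ is the log discrepancy, and $c_X(E)$ is the center.
If $S$ is a normal prime divisor with different $B_S$, and $x \in S$ is a closed point, then
\[\tag{$\heartsuit$}
\mld_x(S, B_S) \ge \mld_x(X, S+B) \ge \mld'_x(X, S+B).
\]
It was conjectured in \cite[Chapter 17]{92} that both inequalities are equalities.

The first equality is now usually called the precise inversion of adjunction (PIA) conjecture.
For a Cartier divisor $S$, it holds if $X$ is a local complete intersection \cite{EMY03, EM04} or if $\dim X = 4$ \cite{NS26b}, and it fails in each dimension at least five \cite{NS26a}.
The subject of this paper is the second equality, which is of a different nature: it compares centers on $X$ and does not involve the different.

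\begin{conj}[{\cite[Chapter 17]{92}; see also \cite[Section 1]{Kaw11}}]\label{conj:second}
Let $(X, S+B)$ be a log pair, where $S$ is a reduced divisor having no common component with $B$. Then
\[
\mld'_W(X, S+B) = \mld_W(X, S+B)
\]
for every nonempty closed subset $W \subset S$.
\end{conj}

As Kawakita records in \cite{Kaw11}, the case where $W = \{x\}$, the pair is plt and $\mld'_x(X, S+B) \le 1$ follows from \cite{BCHM10} and an argument in \cite{92}.
When $S$ is Cartier, the conjecture is an immediate consequence of the lower semi-continuity of minimal log discrepancies, which was recently established by Landi \cite{Lan26}.
That deduction uses two properties of a Cartier divisor: it cuts a subvariety in codimension one, and it has order at least one along every divisor centered in it.
A Weil divisor need not have either property.

Our main result requires no assumption on $S$, on the singularities, or on the size of the discrepancies.

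\begin{thm}[$=$ Theorem~\ref{thm:second}]\label{thm:second_intro}
Conjecture~\ref{conj:second} is true in every dimension.
\end{thm}

We deduce Theorem~\ref{thm:second_intro} from a statement on intersections of subvarieties.
For a log canonical pair, the intersection of two log canonical centers is a union of log canonical centers \cite{Amb03, Fuj11}.
Koll\'ar found a quantitative form of this fact: he proved the inequality ($\diamondsuit$) below when its right-hand side is less than one (\cite{Kol14}; see also \cite[Section 7.1]{Kol13}).
We show that one of the two summands may be arbitrarily large.
We write $\eta_Z$ for the generic point of a subvariety $Z$.

\begin{thm}[$=$ Theorem~\ref{thm:intersection}]\label{thm:intersection_intro}
Let $(X, \Delta)$ be a log canonical pair, let $Z_1, Z_2 \subsetneq X$ be subvarieties, and let $T$ be an irreducible component of $Z_1 \cap Z_2$.
If $\mld_{\eta_{Z_1}}(X, \Delta) \le 1$, then
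\[\tag{$\diamondsuit$}
\mld_{\eta_T}(X, \Delta) \le \mld_{\eta_{Z_1}}(X, \Delta) + \mld_{\eta_{Z_2}}(X, \Delta).
\]
\end{thm}

Theorem~\ref{thm:second_intro} corresponds to the case where $Z_1$ is a component of $S$.
The proof of Theorem~\ref{thm:intersection_intro} treats separately the cases
\begin{itemize}
\item $\mld_{\eta_{Z_1}}(X, \Delta) < 1$, and
\item $\mld_{\eta_{Z_1}}(X, \Delta) = 1$.
\end{itemize}
In the former, we construct a $\bQ$-factorial crepant model on which the full inverse image of $Z_1$ is a divisor computing $\mld_{\eta_{Z_1}}(X, \Delta)$.
We then make this divisor Cartier by a cyclic cover, and apply Landi's theorem on the cover after removing the divisor from the boundary.
In the latter, we either replace $Z_1$ by a log canonical center contained in it, or perturb $\Delta$.

The extraction of a divisor of log discrepancy less than one is a known technique; see \cite[Chapter 17]{92}, \cite{Kol14} and \cite{Mor20}.
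Nakamura and Shibata use models on which a whole fiber lies in one divisor to study the first inequality in ($\heartsuit$) \cite[Proposition 3.2 and Remark 3.5]{NS26b}.
Landi's theorem is the deepest input of our argument. It cannot be avoided, because Conjecture~\ref{conj:second} implies it (Remark~\ref{rmk:converse}).

The constant $1$ in Theorem~\ref{thm:intersection_intro} is optimal, even if the bound is imposed on both subvarieties.

\begin{thm}[$=$ Theorem~\ref{thm:sharp}]\label{thm:sharp_intro}
For every real number $0 < \delta \le 1$, there exist a six-dimensional log canonical pair $(X, \Delta)$ and subvarieties $Z_1, Z_2 \subset X$ meeting in a single point $x$ such that
\[
\mld_{\eta_{Z_1}}(X, \Delta) = \mld_{\eta_{Z_2}}(X, \Delta) = 1 + \frac{\delta}{2},
\qquad
\mld_x(X, \Delta) = 2 + \frac{3\delta}{2}.
\]
For $\delta = 1$, one can take $\Delta = 0$.
\end{thm}

\medskip
Section~\ref{section:prelim} fixes the notation and states the results that we quote.
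Section~\ref{section:divisor} contains the covering argument (Proposition~\ref{prop:divisor}) and the construction of the model (Proposition~\ref{prop:model}).
Theorems~\ref{thm:second_intro} and \ref{thm:intersection_intro} are proved in Section~\ref{section:main}, together with two corollaries.
Section~\ref{section:sharp} is devoted to Theorem~\ref{thm:sharp_intro}.

\section{Preliminaries}\label{section:prelim}

\subsection{Notation}

\begin{itemize}
\item Our references for the minimal model program (MMP) and its terminology are \cite{KM98} and \cite{Kol13}.

\item Varieties are irreducible and reduced. A \textit{subvariety} is an irreducible closed subset with its reduced structure.

\item For a \textit{log pair} $(X, \Delta)$, we require that $X$ is a normal variety, $\Delta \ge 0$ is an $\bR$-divisor, and $K_X + \Delta$ is $\bR$-Cartier.

\item A \textit{crepant model} of a log pair $(X, \Delta)$ is a log pair $(Y, \Delta_Y)$ with a projective birational morphism $f \colon Y \to X$ such that $K_Y + \Delta_Y = f^*(K_X + \Delta)$. In particular, $\Delta_Y$ is effective, and the two pairs have the same log discrepancies.
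\end{itemize}

\subsection{Minimal log discrepancies}

\begin{defi}
Let $(X, \Delta)$ be a log pair and let $Z \subsetneq X$ be a subvariety. We put
\[
\mld_{\eta_Z}(X, \Delta) := \inf \{\, a_E(X, \Delta) \mid c_X(E) = Z \,\},
\]
where $E$ runs over the prime divisors over $X$, including those on $X$.
A divisor attaining this infimum is said to \textit{compute} $\mld_{\eta_Z}(X, \Delta)$.
If $(X, \Delta)$ is log canonical and $\mld_{\eta_Z}(X, \Delta) = 0$, then $Z$ is a \textit{log canonical center}.
\end{defi}

The following facts are standard. See \cite[Section 2.3]{KM98} and \cite{Amb99} for (1) and (2), \cite[Proposition 2.1]{Amb99} for (3), and \cite[2.42 and Corollary 2.43]{Kol13} for (4).

\begin{lem}\label{lem:standard}
Let $(X, \Delta)$ be a log pair and let $Z \subsetneq X$ be a subvariety.
\begin{enumerate}
\item If $(X, \Delta)$ is log canonical, then any log resolution of $(X, \Delta)$ and the ideal sheaf of $Z$ carries a divisor computing $\mld_{\eta_Z}(X, \Delta)$. Moreover, there are only finitely many log canonical centers.

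\item If $\operatorname{codim} Z \ge 2$ and $(X, \Delta)$ is not log canonical on any neighborhood of $\eta_Z$, then $\mld_{\eta_Z}(X, \Delta) = -\infty$.

\item If $(X, \Delta)$ is log canonical, then $\mld_z(X, \Delta) = \mld_{\eta_Z}(X, \Delta) + \dim Z$ for all closed points $z$ in a dense open subset of $Z$.

\item Let $q \colon X' \to X$ be a finite surjective morphism from a normal variety which is \'etale in codimension one, and put $\Delta' := q^*\Delta$. For each prime divisor $F'$ over $X'$, there are a prime divisor $F$ over $X$ and an integer $e \ge 1$ with
\[
c_X(F) = q(c_{X'}(F')), \qquad a_{F'}(X', \Delta') = e \cdot a_F(X, \Delta).
\]
The pair $(X', \Delta')$ is log canonical if and only if $(X, \Delta)$ is.
\end{enumerate}
\end{lem}

We also use that minimal log discrepancies are unchanged under \'etale morphisms.
The next theorem was conjectured by Ambro \cite{Amb99}.

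\begin{thm}[{\cite[Theorem 1.1]{Lan26}}]\label{thm:LSC}
For every log pair $(X, \Delta)$, the function $x \mapsto \mld_x(X, \Delta)$ on the set of closed points of $X$ is lower semi-continuous.
\end{thm}

We need it in the following form, which also goes back to \cite{Amb99}.

\begin{cor}\label{cor:LSC}
Let $(X, \Delta)$ be a log canonical pair and let $T \subset V \subsetneq X$ be subvarieties. Then
\[
\mld_{\eta_T}(X, \Delta) \le \mld_{\eta_V}(X, \Delta) + \dim V - \dim T.
\]
\end{cor}

\begin{proof}
Put $c := \mld_{\eta_V}(X, \Delta) + \dim V$.
By Lemma~\ref{lem:standard}~(3), we have $\mld_v(X, \Delta) = c$ at the general closed point $v$ of $V$.
Theorem~\ref{thm:LSC} then gives $\mld_v(X, \Delta) \le c$ at every closed point of $V$.
Take $v$ to be a general point of $T$, and apply Lemma~\ref{lem:standard}~(3) to $T$.
\end{proof}

\subsection{Results from the minimal model program}

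\begin{thm}\label{thm:MMP}
Let $(X, \Delta)$ be a log canonical pair with $X$ quasi-projective.
\begin{enumerate}
\item $(X, \Delta)$ has a $\bQ$-factorial dlt crepant model.

\item Suppose that $(X, \Delta)$ is $\bQ$-factorial and dlt, and let $E$ be an exceptional prime divisor over $X$ with $a_E(X, \Delta) < 1$. Then there is a crepant model whose only exceptional divisor is $E$.

\item Let $(Y, \Delta_Y)$ be a $\bQ$-factorial dlt crepant model of $(X, \Delta)$, and let $D$ be an $\bR$-divisor with $0 \le D \le \Delta_Y$. Then a $(K_Y + \Delta_Y - D)$-MMP over $X$ with scaling of an ample divisor terminates with a minimal model over $X$.
\end{enumerate}
\end{thm}

Assertion (1) is \cite[Theorem 10.4]{Fuj11}, and (2) follows from \cite[Corollary 1.4.3]{BCHM10}.
For $\bQ$-divisors, (3) is the birational case of \cite[Theorem 1.1]{Bir12}; see also \cite{HX13}.
For $\bR$-divisors, a minimal model exists by \cite[Theorem 1.1]{Has19}, and termination then follows from \cite[Theorem 4.1]{Bir12}.

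\section{Intersections with a boundary divisor}\label{section:divisor}

\subsection{The $\bQ$-factorial case}

We begin with the case of Theorem~\ref{thm:intersection_intro} in which the variety is $\bQ$-factorial and $Z_1$ is a divisor.

\begin{prop}\label{prop:divisor}
Let $(Y, \Delta_Y)$ be a log canonical pair with $Y$ $\bQ$-factorial, let $E$ be a prime divisor on $Y$, and let $V \subsetneq Y$ be a subvariety not contained in $E$.
Then every irreducible component $T$ of $V \cap E$ satisfies
\[
\mld_{\eta_T}(Y, \Delta_Y) \le a_E(Y, \Delta_Y) + \mld_{\eta_V}(Y, \Delta_Y).
\]
\end{prop}

\begin{proof}
Put $a := a_E(Y, \Delta_Y) \in [0, 1]$ and $m := \mld_{\eta_V}(Y, \Delta_Y)$, and write
\[
\Delta_Y = \Gamma + (1-a)E.
\]
Then $\Gamma$ is effective, and $(Y, \Gamma)$ is log canonical because $Y$ is $\bQ$-factorial.
Since $V \not\subset E$, we have $\mld_{\eta_V}(Y, \Gamma) = m$.
Since $E$ is $\bQ$-Cartier, we also have $\dim T = \dim V - 1$.

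Every open neighborhood of $\eta_T$ contains $\eta_V$, so we are free to shrink $Y$ around $\eta_T$.
Let $r$ be the Cartier index of $E$ at $\eta_T$, and shrink $Y$ so that $rE \sim 0$.
Let
\[
q \colon Y' := \operatorname{Spec}_Y \bigoplus_{i=0}^{r-1} \mathcal{O}_Y(-iE) \longrightarrow Y
\]
be the corresponding cyclic cover (see \cite[Definitions 2.52 and 5.19]{KM98}).
Then $Y'$ is a normal variety, and $E' := q^*E$ is an effective Cartier divisor with support $q^{-1}(E)$.
The morphism $q$ is \'etale wherever $E$ is Cartier. In particular, it is \'etale in codimension one and over $Y \setminus E$.
Put $\Gamma' := q^*\Gamma$. The pair $(Y', \Gamma')$ is log canonical by Lemma~\ref{lem:standard}~(4).

Choose a subvariety $V' \subset Y'$ with $q(V') = V$, and then a subvariety $T' \subset V'$ with $q(T') = T$.
As $q$ is finite, $\dim T' = \dim V' - 1$.
As $q$ is \'etale over $\eta_V$, we have $\mld_{\eta_{V'}}(Y', \Gamma') = m$.
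By Corollary~\ref{cor:LSC} and Lemma~\ref{lem:standard}~(1), there is a prime divisor $F'$ over $Y'$ such that
\[
c_{Y'}(F') = T', \qquad a_{F'}(Y', \Gamma') \le m + 1.
\]
The Cartier divisor $E'$ contains $T'$, so $\ord_{F'}(E') \ge 1$. It follows that
\begin{align*}
a_{F'}(Y', q^*\Delta_Y) &= a_{F'}(Y', \Gamma') - (1-a) \ord_{F'}(E') \\
&\le m + 1 - (1-a) = a + m.
\end{align*}
Lemma~\ref{lem:standard}~(4) provides a prime divisor $F$ over $Y$ with center $T$ and an integer $e \ge 1$ such that $e \cdot a_F(Y, \Delta_Y) \le a + m$.
Since $a_F(Y, \Delta_Y) \ge 0$, we conclude that $a_F(Y, \Delta_Y) \le a + m$.
\end{proof}

\subsection{Construction of a suitable model}

On an arbitrary model of $X$, the centers of two divisors may be disjoint even though their centers on $X$ meet.
The next proposition gives a model on which this does not happen, provided that one of the divisors has log discrepancy less than one.

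\begin{prop}\label{prop:model}
Let $(X, \Delta)$ be a log canonical pair with $X$ quasi-projective.
Let $E$ be a prime divisor over $X$, not necessarily exceptional, with $a_E(X, \Delta) < 1$.
Then there is a $\bQ$-factorial crepant model $f \colon (Y, \Delta_Y) \to (X, \Delta)$ such that $E$ is a divisor on $Y$ and
\[
f^{-1}(c_X(E)) = E
\]
as sets.
\end{prop}

\begin{proof}
Take a $\bQ$-factorial dlt crepant model of $(X, \Delta)$ by Theorem~\ref{thm:MMP}~(1).
If $E$ is exceptional over this model, extract it by Theorem~\ref{thm:MMP}~(2), and apply Theorem~\ref{thm:MMP}~(1) once more.
We obtain a $\bQ$-factorial dlt crepant model $(Y_0, \Delta_0)$ on which $E$ is a divisor.
Its coefficient in $\Delta_0$ is $b := 1 - a_E(X, \Delta) > 0$.

By Theorem~\ref{thm:MMP}~(3), we can run a $(K_{Y_0} + \Delta_0 - bE)$-MMP over $X$ which ends with a $\bQ$-factorial minimal model $f \colon Y \to X$.
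The divisor $K_{Y_0} + \Delta_0$ is pulled back from $X$.
Hence each variety in this MMP, with the push-forward of $\Delta_0$, is a crepant model of $(X, \Delta)$, and the MMP is a $(-E)$-MMP over $X$.
Thus the strict transform of $E$ is positive on every contracted extremal ray.
A divisor contracted by a divisorial contraction is negative on the corresponding ray, so $E$ is never contracted.

Consequently, $E$ is a divisor on $Y$, and $-E$ is $f$-nef.
By \cite[Lemma 3.39~(2)]{KM98}, a fiber of $f$ that meets $E$ is contained in $E$.
Since $f(E) = c_X(E)$, this proves the proposition.
\end{proof}

\section{Proof of the second equality}\label{section:main}

We first combine the two propositions of Section~\ref{section:divisor}.

\begin{prop}\label{prop:less_than_one}
Theorem~\ref{thm:intersection_intro} holds when $\mld_{\eta_{Z_1}}(X, \Delta) < 1$.
\end{prop}

\begin{proof}
If $Z_2 \subset Z_1$, then $T = Z_2$, and ($\diamondsuit$) holds because $\mld_{\eta_{Z_1}}(X, \Delta) \ge 0$.
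We therefore assume $Z_2 \not\subset Z_1$.
Shrinking $X$ around $\eta_T$, we also assume that $X$ is affine.

For $i = 1, 2$, let $E_i$ be a divisor computing $\mld_{\eta_{Z_i}}(X, \Delta)$.
Let $f \colon (Y, \Delta_Y) \to (X, \Delta)$ be the model given by Proposition~\ref{prop:model} for $E_1$, and put $V := c_Y(E_2)$.
Since $f$ is proper, $f(V) = Z_2$. In particular, $V \not\subset E_1$.
The equality $E_1 = f^{-1}(Z_1)$ gives
\[
f(V \cap E_1) = f(V) \cap Z_1 = Z_1 \cap Z_2.
\]
Hence some irreducible component $T_Y$ of $V \cap E_1$ satisfies $f(T_Y) = T$.
A divisor with center $T_Y$ on $Y$ has center $T$ on $X$.
Proposition~\ref{prop:divisor} now yields
\begin{align*}
\mld_{\eta_T}(X, \Delta) \le \mld_{\eta_{T_Y}}(Y, \Delta_Y)
&\le a_{E_1}(Y, \Delta_Y) + \mld_{\eta_V}(Y, \Delta_Y) \\
&\le a_{E_1}(X, \Delta) + a_{E_2}(X, \Delta),
\end{align*}
which is ($\diamondsuit$).
\end{proof}

The proof of Proposition~\ref{prop:model} does not apply to a divisor of log discrepancy one, since such a divisor does not appear in the boundary. This case needs a separate argument.

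\begin{thm}\label{thm:intersection}
Let $(X, \Delta)$ be a log canonical pair, let $Z_1, Z_2 \subsetneq X$ be subvarieties, and let $T$ be an irreducible component of $Z_1 \cap Z_2$.
If $\mld_{\eta_{Z_1}}(X, \Delta) \le 1$, then
\[
\mld_{\eta_T}(X, \Delta) \le \mld_{\eta_{Z_1}}(X, \Delta) + \mld_{\eta_{Z_2}}(X, \Delta).
\]
\end{thm}

\begin{proof}
There are finitely many log canonical centers. After shrinking $X$ around $\eta_T$, we may therefore assume that $X$ is affine and that all of them contain $T$.

Suppose first that some log canonical center $Z_0$ is contained in $Z_1$.
Then $T \subset Z_0 \cap Z_2 \subset Z_1 \cap Z_2$, so $T$ is an irreducible component of $Z_0 \cap Z_2$.
Proposition~\ref{prop:less_than_one}, applied to $Z_0$ and $Z_2$, gives $\mld_{\eta_T}(X, \Delta) \le \mld_{\eta_{Z_2}}(X, \Delta)$, and we are done.

Suppose next that $Z_1$ contains no log canonical center.
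By prime avoidance, there is an effective Cartier divisor $H$ which contains $Z_1$ and contains no log canonical center.
Fix a log resolution $\widetilde{X}$ of $(X, \Delta + H)$ and the ideal sheaf of $T$.
Every prime divisor $F$ on $\widetilde{X}$ with $a_F(X, \Delta) = 0$ has $\ord_F(H) = 0$.
Hence there is $\varepsilon_0 > 0$ such that $(X, \Delta + \varepsilon H)$ is log canonical for $0 \le \varepsilon \le \varepsilon_0$.

For $0 < \varepsilon \le \varepsilon_0$, we have $\mld_{\eta_{Z_1}}(X, \Delta + \varepsilon H) \le 1 - \varepsilon$, because $H$ is a Cartier divisor containing $Z_1$.
Proposition~\ref{prop:less_than_one} therefore gives
\begin{align*}
\mld_{\eta_T}(X, \Delta + \varepsilon H)
&\le \mld_{\eta_{Z_1}}(X, \Delta + \varepsilon H) + \mld_{\eta_{Z_2}}(X, \Delta + \varepsilon H) \\
&\le \mld_{\eta_{Z_1}}(X, \Delta) + \mld_{\eta_{Z_2}}(X, \Delta).
\end{align*}
By Lemma~\ref{lem:standard}~(1), the left-hand side is the minimum of $a_F(X, \Delta) - \varepsilon \ord_F(H)$ over the finitely many prime divisors $F$ on $\widetilde{X}$ with center $T$.
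It is thus continuous on $[0, \varepsilon_0]$, and the theorem follows by letting $\varepsilon$ tend to zero.
\end{proof}

We can now prove Conjecture~\ref{conj:second}.

\begin{thm}\label{thm:second}
Let $(X, S+B)$ be a log pair, where $S$ is a reduced divisor having no common component with $B$. Then
\[
\mld'_W(X, S+B) = \mld_W(X, S+B)
\]
for every nonempty closed subset $W \subset S$.
\end{thm}

\begin{proof}
The inequality $\mld'_W(X, S+B) \le \mld_W(X, S+B)$ holds by definition.
For the converse, let $E$ be an exceptional prime divisor over $X$ whose center $V$ satisfies $\emptyset \neq V \cap S \subset W$.
We have to show that
\[
\mld_W(X, S+B) \le a_E(X, S+B).
\]
This is clear if $V \subset S$, so we assume $V \not\subset S$.

Let $T$ be an irreducible component of $V \cap S$.
Then $T \subset W$ and $\operatorname{codim} T \ge 2$.
All divisors with center $T$ are therefore exceptional, and
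\[
\mld_W(X, S+B) \le \mld_{\eta_T}(X, S+B).
\]
If the pair is not log canonical on any neighborhood of $\eta_T$, then the right-hand side is $-\infty$ by Lemma~\ref{lem:standard}~(2), and there is nothing more to prove.

Otherwise, we shrink $X$ around $\eta_T$ so that the pair is log canonical.
Let $S_0$ be an irreducible component of $S$ containing $T$.
Then $T$ is an irreducible component of $S_0 \cap V$, and $\mld_{\eta_{S_0}}(X, S+B) = 0$.
Theorem~\ref{thm:intersection} gives
\[
\mld_{\eta_T}(X, S+B) \le \mld_{\eta_V}(X, S+B) \le a_E(X, S+B). \qedhere
\]
\end{proof}

Thus the original conjecture of \cite{92} is equivalent, pair by pair, to its first equality.
Each known case of the latter now gives the full statement.

\begin{cor}\label{cor:strong}
Let $(X, S+B)$ be a log pair with $\dim X \ge 2$, where $S$ is a normal prime divisor not contained in $\operatorname{Supp} B$, and let $x \in S$ be a closed point.
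Assume one of the following:
\begin{enumerate}
\item $S$ is Cartier and $X$ is a local complete intersection;
\item $S$ is Cartier and $\dim X = 4$;
\item $(X, S+B)$ is dlt near $x$.
\end{enumerate}
Then $\mld_x(S, B_S) = \mld'_x(X, S+B)$.
\end{cor}

\begin{proof}
The equality $\mld_x(S, B_S) = \mld_x(X, S+B)$ holds by \cite{EM04} in case (1) and by \cite[Theorem 1.3]{NS26b} in case (2).
In case (3), it is deduced from lower semi-continuity (Theorem~\ref{thm:LSC}) in \cite[Theorem 1.2]{Pre26}.
Now apply Theorem~\ref{thm:second}.
\end{proof}

The intersection of $m$ Weil divisors may have codimension greater than $m$.
The second corollary shows that its minimal log discrepancy still obeys the bound expected from the simple normal crossing case.

\begin{cor}\label{cor:Weil}
Let $(X, \Delta)$ be a log canonical pair, let $D_1, \dots, D_m$ be prime divisors on $X$, and let $d_i \in [0,1]$ be the coefficient of $D_i$ in $\Delta$.
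Then every irreducible component $T$ of $D_1 \cap \dots \cap D_m$ satisfies
\[
\mld_{\eta_T}(X, \Delta) \le \sum_{i=1}^m (1 - d_i).
\]
\end{cor}

\begin{proof}
We have $\mld_{\eta_{D_i}}(X, \Delta) = 1 - d_i \le 1$, which settles the case $m = 1$.
For $m \ge 2$, choose an irreducible component $T'$ of $D_1 \cap \dots \cap D_{m-1}$ containing $T$.
Then $T$ is an irreducible component of $D_m \cap T'$, and we conclude by Theorem~\ref{thm:intersection} and induction on $m$.
\end{proof}

\begin{rmk}\label{rmk:converse}
Conjecture~\ref{conj:second} in dimension $n+1$ implies Theorem~\ref{thm:LSC} in dimension $n \ge 2$.
To see this, let $(X, \Delta)$ be a log canonical pair of dimension $n$, and let $x$ be a closed point on a curve $C \subset X$.
After shrinking $X$, choose a regular function $h$ on $X$ whose only zero on $C$ is $x$.
On $X \times \bA^1$, put $S := X \times \{0\}$ and $B := \Delta \times \bA^1$.
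The graph $C'$ of $h|_C$ meets $S$ exactly at $(x, 0)$.
The automorphism $(p, t) \mapsto (p, t - h(p))$ preserves $B$ and carries $C'$ to $C \times \{0\}$.
Computing on the product of a log resolution with $\bA^1$, we find
\begin{align*}
\mld_{(x,0)}(X \times \bA^1, S+B) &= \mld_x(X, \Delta), \\
\mld_{\eta_{C'}}(X \times \bA^1, S+B) &= \mld_{\eta_C}(X, \Delta) + 1.
\end{align*}
The conjecture thus gives $\mld_x(X, \Delta) \le \mld_{\eta_C}(X, \Delta) + 1$.
By \cite{Amb99}, these inequalities are equivalent to lower semi-continuity.
\end{rmk}

\section{Optimality of the bound}\label{section:sharp}

We finally show that ($\diamondsuit$) can fail when both minimal log discrepancies on its right-hand side exceed one, however slightly.
The example is a quotient of a non-klt variety by a group containing an element that acts without fixed points on a resolution.
The use of such elements is due to Nakamura and Shibata \cite{NS26a}.

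\begin{thm}\label{thm:sharp}
For every real number $0 < \delta \le 1$, there exist a six-dimensional log canonical pair $(X, \Delta)$ and subvarieties $Z_1, Z_2 \subset X$ meeting in a single point $x$ such that
\[
\mld_{\eta_{Z_1}}(X, \Delta) = \mld_{\eta_{Z_2}}(X, \Delta) = 1 + \frac{\delta}{2},
\qquad
\mld_x(X, \Delta) = 2 + \frac{3\delta}{2}.
\]
For $\delta = 1$, one can take $\Delta = 0$.
\end{thm}

\begin{proof}
Let $A$ be an elliptic curve and let $\tau \in A$ be a point of order two.
The involutions $g_1(p) := -p$ and $g_2(p) := \tau - p$ generate a group $G \cong (\bZ/2\bZ)^2$.
Their product is the translation by $\tau$, which has no fixed point.
Hence the fixed loci of $g_1$ and $g_2$ are disjoint. Each of them is nonempty and $G$-stable.

Let $L$ be the pull-back of $\mathcal{O}_{\bP^1}(1)$ under $A \to A/G \cong \bP^1$, with its natural $G$-action.
Let
\[
C := \operatorname{Spec} \bigoplus_{j \ge 0} H^0(A, L^{\otimes j})
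\]
be the cone over $A$, with vertex $v$.
The total space $\widetilde{C}$ of $L^{-1}$ gives a $G$-equivariant resolution $\mu \colon \widetilde{C} \to C$.
It contracts the zero section $A_0$ to $v$, and $K_{\widetilde{C}} + A_0 = \mu^* K_C$.

We let $G$ act on $\bA^4 = \operatorname{Spec} k[x_1, x_2, x_3, x_4]$ by
\[
g_1 = \operatorname{diag}(-1, -1, 1, 1), \qquad g_2 = \operatorname{diag}(1, 1, -1, -1),
\]
and put $D := (1 - \delta) \operatorname{div}(x_2 x_4)$.
The diagonal actions of $G$ on $C \times \bA^4$ and on $\widetilde{C} \times \bA^4$ are free in codimension one.
Define log pairs
\begin{align*}
(X, \Delta) &:= \bigl(C \times \bA^4,\ C \times D\bigr)/G, \\
(Y, \Delta_Y) &:= \bigl(\widetilde{C} \times \bA^4,\ A_0 \times \bA^4 + \widetilde{C} \times D\bigr)/G,
\end{align*}
where the boundary on each quotient is the one that pulls back to the given boundary.
Then $(Y, \Delta_Y)$ is a crepant model of $(X, \Delta)$.
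The boundary on $\widetilde{C} \times \bA^4$ has simple normal crossing support, so both pairs are log canonical by Lemma~\ref{lem:standard}~(4).
Note that $\Delta = 0$ if $\delta = 1$.

Choose a fixed point $p_i \in A$ of $g_i$, and let $\ell_i \subset C$ be the image of the fiber of $\widetilde{C} \to A$ over $p_i$.
Let $Z_1$, $Z_2$ and $x$ be the images in $X$ of
\[
\ell_1 \times \{x_1 = x_2 = 0\}, \qquad \ell_2 \times \{x_3 = x_4 = 0\}, \qquad (v, 0),
\]
respectively.
The $G$-orbits of $p_1$ and $p_2$ are disjoint, so a translate of $\ell_1$ meets a translate of $\ell_2$ only at $v$.
Therefore $Z_1 \cap Z_2 = \{x\}$.

We next describe $(Y, \Delta_Y)$ locally.
Let $p \in A_0$ be a fixed point of $g_1$, and let $y \in Y$ be the image of $(p, 0)$.
The stabilizer of $(p, 0)$ is $\langle g_1 \rangle$.
Choose a local coordinate $s$ on $A$ at $p$ with $g_1^* s = -s$.
A local trivialization of $\mathcal{O}_{\bP^1}(1)$ gives a $g_1$-invariant fiber coordinate $t$ on $\widetilde{C}$.
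In the coordinates $(s, t, x_1, x_2, x_3, x_4)$, the germ of $(Y, \Delta_Y)$ at $y$ is \'etale locally a toric pair.
It is given by the positive orthant and the lattice
\[
N = \bZ^6 + \bZ \cdot \tfrac{1}{2}(1, 0, 1, 1, 0, 0),
\]
and its log discrepancy function is
\[
\varphi(w_s, w_t, w_1, w_2, w_3, w_4) = w_s + w_1 + \delta w_2 + w_3 + \delta w_4.
\]
The minimal log discrepancy at the generic point of a torus orbit is the minimum of $\varphi$ over the points of $N$ in the relative interior of the corresponding cone (see \cite{Amb99}).

For the closed orbit, the minimum is attained at $(\frac12, 1, \frac12, \frac12, 1, 1)$. Thus
\[\tag{$\spadesuit$}
\mld_y(Y, \Delta_Y) = 2 + \frac{3\delta}{2}.
\]
For $p = p_1$, the morphism $Y \to X$ is an isomorphism over $\eta_{Z_1}$, and the strict transform of $Z_1$ is the image of $\{s = x_1 = x_2 = 0\}$.
The minimum for this stratum is attained at $(\frac12, 0, \frac12, \frac12, 0, 0)$, so
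\[
\mld_{\eta_{Z_1}}(X, \Delta) = 1 + \frac{\delta}{2}.
\]
Exchanging $(x_1, x_2)$ and $(x_3, x_4)$, we obtain the same values at the fixed points of $g_2$ and for $Z_2$.

It remains to compute $\mld_x(X, \Delta)$.
The fiber of $Y \to X$ over $x$ is the image $\Sigma$ of the curve $A_0 \times \{0\}$.
Hence $\mld_x(X, \Delta)$ is the smallest minimal log discrepancy of $(Y, \Delta_Y)$ at the generic point and the closed points of $\Sigma$.
At the images of the fixed points of $g_1$ and $g_2$, the value is given by ($\spadesuit$).
Over all other points of $\Sigma$, the quotient morphism is \'etale.
The formula for simple normal crossing pairs then gives $2 + 2\delta$ at the generic point of $\Sigma$, and $3 + 2\delta$ at the remaining closed points.
The smallest of these values is $2 + \frac{3\delta}{2}$, as claimed.
\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[92]{92}
J.~Koll\'ar et al., \textit{Flips and abundance for algebraic threefolds}, Ast\'erisque \textbf{211} (1992).

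\bibitem[Amb99]{Amb99}
F.~Ambro, \textit{On minimal log discrepancies}, Math. Res. Lett. \textbf{6} (1999), 573--580.

\bibitem[Amb03]{Amb03}
F.~Ambro, \textit{Quasi-log varieties}, Proc. Steklov Inst. Math. \textbf{240} (2003), 214--233.

\bibitem[Bir12]{Bir12}
C.~Birkar, \textit{Existence of log canonical flips and a special LMMP}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{115} (2012), 325--368.

\bibitem[BCHM10]{BCHM10}
C.~Birkar, P.~Cascini, C.~D.~Hacon, and J.~McKernan, \textit{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[EM04]{EM04}
L.~Ein and M.~Musta\c{t}\u{a}, \textit{Inversion of adjunction for local complete intersection varieties}, Amer. J. Math. \textbf{126} (2004), 1355--1365.

\bibitem[EMY03]{EMY03}
L.~Ein, M.~Musta\c{t}\u{a}, and T.~Yasuda, \textit{Jet schemes, log discrepancies and inversion of adjunction}, Invent. Math. \textbf{153} (2003), 519--535.

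\bibitem[Fuj11]{Fuj11}
O.~Fujino, \textit{Fundamental theorems for the log minimal model program}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011), 727--789.

\bibitem[HX13]{HX13}
C.~D.~Hacon and C.~Xu, \textit{Existence of log canonical closures}, Invent. Math. \textbf{192} (2013), 161--195.

\bibitem[Has19]{Has19}
K.~Hashizume, \textit{Remarks on special kinds of the relative log minimal model program}, Manuscripta Math. \textbf{160} (2019), 285--314.

\bibitem[Kaw11]{Kaw11}
M.~Kawakita, \textit{Towards boundedness of minimal log discrepancies by the Riemann--Roch theorem}, Amer. J. Math. \textbf{133} (2011), 1299--1311; arXiv:0903.0418.

\bibitem[Kol13]{Kol13}
J.~Koll\'ar, \textit{Singularities of the minimal model program}, Cambridge Tracts in Mathematics, vol.~200, Cambridge University Press, 2013.

\bibitem[Kol14]{Kol14}
J.~Koll\'ar, \textit{Semi-normal log centres and deformations of pairs}, Proc. Edinb. Math. Soc. (2) \textbf{57} (2014), 191--199.

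\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \textit{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics, vol.~134, Cambridge University Press, 1998.

\bibitem[Lan26]{Lan26}
A.~Landi, \textit{Minimal log discrepancies are lower semicontinuous and bounded}, arXiv:2611.30971.

\bibitem[Mor20]{Mor20}
J.~Moraga, \textit{Extracting non-canonical places}, Adv. Math. \textbf{375} (2020), 107415.

\bibitem[NS26a]{NS26a}
Y.~Nakamura and K.~Shibata, \textit{A counterexample to the PIA conjecture for minimal log discrepancies}, available on arXiv.

\bibitem[NS26b]{NS26b}
Y.~Nakamura and K.~Shibata, \textit{Precise inversion of adjunction in dimension four}, arXiv:2611.38971.

\bibitem[Pre26]{Pre26}
\textit{Lower semi-continuity of minimal log discrepancies implies precise inversion of adjunction for dlt pairs}, preprint, arXiv:2612.20564.

\end{thebibliography}

\end{document}
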